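\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Logarithmic Depth for the Randomized Incremental Construction of Trapezoidal Search DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inserting $n$ non-crossing segments in random order yields the Trapezoidal Search DAG, whose search paths have w.h.p.\ length $\O(\log n)$.
Gudmundsson and Seybold [SODA 2022] state the same bound for its depth, the length of a longest directed path, in answer to a conjecture of Hemmer et al.\ [ESA 2012].

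We give a short and elementary proof of this theorem, with the same tail bound.
It is a halving argument: along any path, the number of segments that the path has yet to meet halves after constantly many good steps, and a quarter of all steps are good.
The construction time of w.h.p.\ $\O(n\log n)$ follows directly.
We also show by example that the independence lemma of the original proof is false, and that the companion claims on linear size and on the depth for Delaunay triangulations and convex hulls do not hold.
\end{abstract}

\section{Introduction}
Randomized Incremental Construction (RIC) builds a geometric structure by adding the input objects in a uniformly random order.
If outdated faces are kept and linked to the faces that replace them, the history of the construction becomes a search structure.
For the trapezoidation of $n$ non-crossing segments, this is the Trapezoidal Search DAG (TSD) of Mulmuley~\cite{Mul90} and Seidel~\cite{Sei91}.
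It has expected size $\O(n)$ and is built in $\O(n\log n)$ expected time.

Backward Analysis shows that, with high probability (w.h.p.), every query follows a path of length $\O(\log n)$~\cite[Chapter~6]{BCKO08}.
However, insertions also merge trapezoids, and merging creates directed paths that no query follows.
There can be exponentially many of them.
The length of a longest directed path, the \emph{depth}, matters because an implementation can maintain it at almost no cost and use it to certify the query time.

\subsection{Related Work}
Hemmer et al.~\cite{HKH12,HKH16} showed that some insertion orders give linear depth although all search paths are logarithmic.
Based on experiments, they conjectured that rebuilding whenever the depth exceeds $c\log n$, for a suitable constant $c$, retains the $\O(n\log n)$ expected construction time~\cite[Conjecture~1]{HKH12}.
Blelloch et al.~\cite{BGSS20} proved logarithmic depth for RICs in which each new face depends on constantly many old ones.
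Their argument follows a path backwards and pays a constant factor for each choice of a parent.
It does not cover the TSD, where the number of parents is unbounded.

Gudmundsson and Seybold~\cite{GS22} announced two main results, on size and on depth.
The size bound was meant to sharpen a tail estimate of Clarkson et al.~\cite{CMS93}, but the last step of its proof is struck out in the revised arXiv version.
The remaining result is the subject of this paper: for every sufficiently large constant $\beta$, the TSD depth exceeds $\beta\ln n$ with probability at most $1/n^{\Omega(\beta)}$.
Their argument, the only one we know of, encodes paths as index sequences in a matrix of Pairwise Events.
It uses an independence lemma for these events, counts the feasible sequences, and treats long and short sequences separately.

\begin{table}[t]\centering
\begin{tabular}{|l|l|l|l|}\hline
Search DAG & W.h.p.\ bound in \cite{GS22} & Status & Reference\\ \hline
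TSD & depth $\O(\log n)$ & proved & Theorem~\ref{thm:depth}\\
TSD & time $\O(n\log n)$ & proved & Corollary~\ref{cor:time}\\ \hline
TSD, Delaunay, 3D hull & size $\O(n)$ (proof struck out) & false & Sections~\ref{sec:size} and \ref{sec:delaunay}\\
Delaunay, 3D hull & depth $\O(\log n)$ & false & Section~\ref{sec:delaunay}\\
Delaunay & time $\O(n\log n)$, search $\O(\log n)$ & false & Section~\ref{sec:delaunay}\\ \hline
\end{tabular}
\caption{The bounds of \cite{GS22} that are decided here. For Delaunay triangulations and convex hulls they refer to the radial-search DAG.}\label{tab:status}
\end{table}

\subsection{Contribution}
We prove the TSD depth bound at full strength, for all sets of non-crossing segments and with failure probability $1/n^{\beta/5}$.
The proof follows paths forwards, where the branching is bounded.
It consists of two short probability estimates in Section~\ref{sec:tails} and one use of the pigeonhole principle in Section~\ref{sec:depth}.
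Beyond the textbook description of the TSD, it assumes no earlier result.

Three ingredients are borrowed.
The vertical order of segments is due to Guibas and Yao~\cite{GY80}, and Hemmer et al.~\cite{HKH12} already used it to treat trapezoids as rectangles.
Lemma~\ref{lem:weight} adapts the comparison with a sparser sample of Clarkson and Shor~\cite{CS89} and Chazelle and Friedman~\cite{CF90}.
The union bound in Lemma~\ref{lem:typical} is a forward version of the one in~\cite{BGSS20}.
What we add is to apply the sampling argument to an \emph{entire path}, and to combine it with a packing bound for the segments that destroy the trapezoids of this path.

Section~\ref{sec:further} derives the construction time and the conjecture of Hemmer et al.
It also gives the counterexamples in Table~\ref{tab:status}, which explain why our theorem concerns neither the size nor the other two DAGs.

\section{Recap: Trapezoids, Conflicts, and Chains}\label{sec:recap}
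Let $S$ be a set of $n\geq2$ non-crossing segments in a bounding rectangle.
As in~\cite{GS22}, we shear the plane and shorten the segments symbolically, so that the segments are pairwise disjoint and their endpoints have distinct $x$-coordinates.
For $R\subseteq S$, draw a vertical wall through each endpoint in $R$, up and down to the next segment of $R$ or to the rectangle.
The resulting faces form the trapezoidation $\T(R)$.

Each such trapezoid $\Delta$ is defined by a set $D(\Delta)$ of at most four segments, which supply its top, its bottom, and the endpoints for its two walls.
Its \emph{conflict set} $K(\Delta)$ contains the segments of $S$ that meet its interior.
For every $R\subseteq S$, we have the standard characterization (cf.~\cite[Chapters~6 and~9]{BCKO08})
\begin{equation}\label{eq:local}
\Delta\in\T(R)\quad\Longleftrightarrow\quad D(\Delta)\subseteq R\ \text{ and }\ K(\Delta)\cap R=\emptyset~.
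\end{equation}
Thus inserting $v$ destroys the current faces with $v\in K(\Delta)$, and each face it creates has $v\in D(\Delta)$.
A destroyed face overlaps at most four of the created faces, its \emph{children}.
The TSD replaces its leaf by at most three comparison nodes that lead to the children.

A \emph{chain} of length $\ell$ is a sequence $(\Delta_1,v_1,\ldots,\Delta_\ell,v_\ell)$ in which $\Delta_1$ is the bounding rectangle, $v_i$ is the segment that destroys $\Delta_i$, and $\Delta_{i+1}$ is a child of $\Delta_i$.
Every insertion order has at most $4^\ell$ chains of length $\ell$, and it has at least one if the depth is $3\ell$ or more.

The only further geometry we need is that conflict sets are boxes in three dimensions.

\begin{observation}\label{obs:box}
There are three linear orders on $S$ such that every conflict set is the intersection of three intervals, one from each order.
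\end{observation}
\begin{proof}
The first two orders sort the segments by the $x$-coordinates of their left and of their right endpoints.
Say that $u$ is below $u'$ if this holds on some vertical line that meets both, and hence on all such lines.
This relation is acyclic.
Otherwise, take a shortest cycle and its member $u$ whose right endpoint is leftmost.
The vertical line through this endpoint meets both neighbors of $u$ in the cycle, so the predecessor is below the successor and $u$ can be skipped.
Let the third order be a linear extension of the relation.

A segment meets the interior of $\Delta$ if and only if it starts left of the right wall, ends right of the left wall, and lies strictly between the bottom and the top of $\Delta$ in the third order.
Indeed, the first two conditions say that some vertical line meets both the segment and the interior of $\Delta$, and along this line the third order is the vertical order.
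Sides of the bounding rectangle impose no condition.
\end{proof}

\section{Two tail bounds using Arrival Times}\label{sec:tails}
We give each segment $u$ an independent arrival time $\tau(u)$, exponentially distributed with mean $1$, and insert the segments as they arrive.
This is a uniformly random order, and ties have probability zero.
For step $i$ of a chain we write, with $t_0:=0$,
\[
t_i:=\tau(v_i),\qquad g_i:=t_i-t_{i-1},\qquad K_i:=K(\Delta_i),\qquad U_i:=K_i\cup K_{i+1}\cup\ldots\cup K_\ell~.
\]
So $\Delta_i$ exists from time $t_{i-1}$ to time $t_i$.
Merges can make the sets $K_i$ grow, but the sets $S=U_1\supseteq\ldots\supseteq U_\ell$ are nested, and their size is our measure of progress.

The lifetime $g_i$ is usually about $1/|K_i|$.
To show that $K_i$ is usually a constant fraction of $U_i$, we therefore bound the \emph{weight} of the chain,
\[
W:=\sum_{i=1}^\ell g_i\,|U_i| ~=~\sum_{u\in S}a(u),\qquad\text{where } a(u):=\max\{t_i: u\in K_i\}~.
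\]
The two sums agree since $u$ belongs to $U_i$ exactly up to the last index $j$ with $u\in K_j$, and $g_1+\ldots+g_j=t_j$.

\begin{lemma}\label{lem:weight}
With probability at least $1-2^{-\ell}$, every chain of length $\ell$ has weight at most $10\ell$.
\end{lemma}
\begin{proof}
Fix a sequence $P=(\Delta_1,v_1,\ldots,\Delta_\ell,v_\ell)$ that is a chain for some insertion order, and say that $P$ \emph{occurs} if it is a chain for $\tau$.
The set $D:=D(\Delta_2)\cup\ldots\cup D(\Delta_\ell)\cup\{v_\ell\}$ contains every $v_i$ and has at most $4\ell$ elements.
By~(\ref{eq:local}), $P$ occurs if and only if, for all $i$,
\[
t_{i-1}<t_i,\qquad \tau(u)\leq t_{i-1}\ \text{ for } u\in D(\Delta_i),\qquad \tau(u)\geq t_i\ \text{ for } u\in K_i~.
\]
Let $x$ be the vector of arrival times of $D$, which determines all $t_i$, all $a(u)$, and $W$.
The conditions that involve only $D$ restrict $x$ to a set $C\subseteq(0,\infty)^D$ that is invariant under scaling.
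The others say that $\tau(u)\geq a(u)$ for each $u\notin D$.
Hence
\[
\Pr[P\text{ occurs}]=\int_C e^{-L(x)}\,dx,\qquad\text{where } L(x):=\sum_{u\in D}x_u+\sum_{u\notin D}a(u)~.
\]
On $C$ we have $x_u\geq a(u)$ for $u\in D$, and so $L\geq W$.
In particular, $W>10\ell$ implies $e^{-L}\leq e^{-5\ell}e^{-L/2}$.
Since $L(2y)=2L(y)$, substituting $x=2y$ gives
\[
\Pr[P\text{ occurs and }W>10\ell]~\leq~ e^{-5\ell}\int_C e^{-L(x)/2}\,dx~=~e^{-5\ell}\,2^{|D|}\,\Pr[P\text{ occurs}]~.
\]
At most $4^\ell$ sequences occur at once, so $\sum_P\Pr[P\text{ occurs}]\leq4^\ell$.
Summing over $P$ bounds the failure probability by $(64/e^5)^\ell\leq 2^{-\ell}$.
\end{proof}

Let $\eps:=2^{-11}$.
We call step $i$ \emph{typical} if $g_i\geq\eps/|K_i|$ and the rank of $v_i$ in $K_i$ is at least $\eps|K_i|$, counted from either end of each of the three orders.
Ranks start at $1$.

\begin{lemma}\label{lem:typical}
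With probability at least $1-2^{-\ell}$, every chain of length $\ell$ has at least $\ell/2$ typical steps.
\end{lemma}
\begin{proof}
Number the children of a face at the moment it is destroyed.
Fix a word in $\{1,2,3,4\}^{\ell-1}$ and walk down from the rectangle, choosing children as the word prescribes.
If the walk ends early, count the missing steps as typical.

Condition on all arrivals up to time $t_{i-1}$.
They determine the earlier steps and $\Delta_i$, and no segment of $K_i$ is among them.
As exponential variables are memoryless, $v_i$ is uniform in $K_i$ and $g_i$ is exponential with mean $1/|K_i|$.
The condition on $g_i$ and each of the six rank conditions thus fail with probability at most $\eps$.
So any $r$ prescribed steps are all atypical with probability at most $(7\eps)^r$.
A union bound over the words and the sets of more than $\ell/2$ steps gives $4^\ell\,2^\ell\,(7\eps)^{\ell/2}\leq2^{-\ell}$.
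\end{proof}

\section{The TSD has w.h.p.\ logarithmic depth}\label{sec:depth}
The rest of the argument is deterministic.
Call step $i$ \emph{good} if it is typical and $g_i|U_i|\leq40$, and let $M$ be the integer $80/\eps^2$.
In a good step, $v_i$ lies deep inside a large box that contains none of $v_1,\ldots,v_{i-1}$.
This can happen only constantly often before $|U_i|$ halves.

\begin{lemma}\label{lem:packing}
For every chain and integer $k$, at most $M^3$ good steps $i$ have $2^k\leq|U_i|<2^{k+1}$.
\end{lemma}
\begin{proof}
Let $U$ be the largest of the sets $U_i$ of these steps.
Each of these steps $j$ has $v_j\in K_j\subseteq U$ and
\[
\eps|K_j|~\geq~\eps^2/g_j~\geq~\eps^2|U_j|/40~>~|U|/M~.
\]
Consider two of the steps, $i<j$.
Since $v_i$ is present while $\Delta_j$ exists, we have $v_i\notin K_j$.
By Observation~\ref{obs:box}, there is an order in which $v_i$ comes before all of $K_j$ or after all of $K_j$.
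As step $j$ is typical, the ranks of $v_i$ and $v_j$ in $U$ differ in this order by at least $\eps|K_j|>|U|/M$.

Now map each segment of $U$ to its triple of ranks, and cut $(0,|U|]^3$ into $M^3$ cubes of side $|U|/M$.
No cube contains the segments $v_i$ and $v_j$ of two of the steps.
\end{proof}

\begin{theorem}\label{thm:depth}
For any $n\geq2$ non-crossing segments and any integer $\ell>4M^3(1+\log_2n)$, the TSD has depth $3\ell$ or more with probability at most $2^{1-\ell}$.
In particular, for every $\beta$ above an absolute constant, the depth exceeds $\beta\ln n$ with probability at most $1/n^{\beta/5}$.
\end{theorem}
\begin{proof}
With probability at least $1-2^{1-\ell}$, the conclusions of Lemmas~\ref{lem:weight} and~\ref{lem:typical} both hold.
Suppose that there is then a chain of length $\ell$.
At least $\ell/2$ of its steps are typical and, since $W\leq10\ell$, at most $\ell/4$ have $g_i|U_i|>40$.
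So at least $\ell/4$ steps are good.
But $1\leq|U_i|\leq n$, so Lemma~\ref{lem:packing} allows only $M^3(1+\log_2n)<\ell/4$ good steps.
Hence no such chain exists and the depth is less than $3\ell$.

For the second statement take $\ell=\lfloor(\beta\ln n)/3\rfloor$.
Then $2^{1-\ell}\leq4/n^{\beta(\ln2)/3}$, and $(\ln2)/3>1/5$.
\end{proof}

\section{Further Applications and Limits}\label{sec:further}
The proof of the depth bound is complete.
We now record its consequences and examine the other claims in Table~\ref{tab:status}.

\subsection{Construction time and Las Vegas verification}
\begin{corollary}\label{cor:time}
For $n$ non-crossing segments, the TSD is built in $\O(n\log n)$ time with high probability.
\end{corollary}
\begin{proof}
We show that a TSD of depth $d$ is always built in $\O(nd)$ time.
An insertion costs one search, plus constant time for each face that it destroys or creates, so it suffices to count the trapezoids in the history.
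Place a point just right of each right endpoint, two points just right of each left endpoint (immediately above and below the segment), and one point next to the left side of the rectangle.
Every trapezoid contains one of these $3n+1$ points, next to its left wall.
The trapezoids that contain a given point lie on its search path.
Hence there are at most $(3n+1)(d+1)$ trapezoids in total.
\end{proof}

Size and depth are easily maintained during the construction~\cite{HKH12}.
By Markov's inequality and Theorem~\ref{thm:depth}, a run has size $\O(n)$ and depth $\O(\log n)$ with probability at least $1/2$.
This gives the conjecture of Hemmer et al.

\begin{corollary}
Rebuilding whenever size or depth is too large yields a TSD of size $\O(n)$ and depth $\O(\log n)$ in $\O(n\log n)$ expected time.
\end{corollary}

\subsection{TSD size and Pairwise Events}\label{sec:size}
Our counterexamples exploit changes of a running minimum, as does Sen's lower bound for conflict-graph RIC~\cite{Sen19}.
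Let $n=2m\geq4$.
Take $m$ disjoint \emph{short} segments on the $x$-axis and $m$ horizontal \emph{long} segments at heights $1,\ldots,m$, each spanning all the short ones.

\begin{proposition}\label{prop:size}
For every integer $1\leq b\leq m$, the history of this instance has at least $bn/4$ trapezoids with probability at least $1/(2^{b+1}b!)$.
\end{proposition}
\begin{proof}
With probability at least $1/2$, at least $m/2$ short segments arrive before time $\ln2$.
Independently, with probability $2^{-b}/b!$, the $b$ lowest long segments arrive after time $\ln2$ and from top to bottom.
Each of them then creates a trapezoid above every short segment that is present.
\end{proof}

This probability does not depend on $n$, so the size is not $\O(n)$ with high probability.

The same instance shows why the depth bound needs a different proof.
In~\cite{GS22}, the event $X_{i,j}$ says that the $i$-th and $j$-th inserted segments bound a common face after $j$ insertions.
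The independence lemma in~\cite[Section~4.1]{GS22}, applied to the index sequence $(1,n-1,n)$, gives $\Pr[X_{1,n-1}\wedge X_{n-1,n}]=\O(1/n^2)$.
However, both events occur if the lowest long segment is in position $n-1$ and the first and last segments are short.
This has probability $\frac1n\cdot\frac{m(m-1)}{(n-1)(n-2)}>\frac1{4n}$.

The quantity used there to bound the depth, the number of events along a feasible index sequence, is not logarithmic either.
Let $i$ be the position of the lowest long segment.
With probability at least $1/4$, the first segment is short and at least half of the other short segments come after position $i$.
Then the sequence $(1,i)$ is feasible and its count is at least $X_{1,i}+\sum_{j>i}X_{i,j}\geq n/4$.

\subsection{Radial search in 2D Delaunay Triangulations and 3D Convex Hulls}\label{sec:delaunay}
We consider the DAG analyzed in~\cite[Section~5.2]{GS22}, which goes back to Guibas et al.~\cite{GKS92}.
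Each insertion stores its new triangles in an array, in radial order, and the triangles that it destroys point to this array.
A query bisects each array that it reaches.

\begin{proposition}\label{prop:delaunay}
For all large even $n$, there are $n$ sites in general position for which the following holds with probability at least $1/8$.
Locating each of $\Omega(n)$ sites costs $\Omega(\log^2n)$ comparisons, and some path of the DAG visits $\Omega(\log^2n/\log\log n)$ arrays.
\end{proposition}
\begin{proof}
Let $n=2m$.
The \emph{probes} are the points $(x,-\eta x^2)$ with $x\in\{1,\frac32,2,\ldots,m\}$, for a small $\eta>0$.
The sites are the $m$ probes with integer $x$, called the \emph{rim}, and the $m$ \emph{hubs} $(0,m+1),\ldots,(0,2m)$.
Let $p$ be the lowest hub present at some time, and let $q,q'$ be consecutive among the rim sites present.
Then $pqq'$ is a Delaunay triangle and contains the probes between $q$ and $q'$.
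Indeed, for $\eta=0$ the circle through $(x,0)$, $(x',0)$ and $(0,y)$ meets the $y$-axis again at height $xx'/y<m$, so its closed disk contains no other site that is present.
This persists for small $\eta>0$, which moves the probes into the interior of the triangle.
Both properties survive a further small perturbation into general position.

Let $T$ range over the $\Theta(\log m)$ powers of $4$ in $[m^{-1/2},m^{-1/4}]$.
Call $T$ \emph{active} if the lowest hub present at time $4T$ arrived in $(T,2T]$.
This has probability $1/4-o(1)$.
By Markov's inequality, at least an eighth of the values are active with probability at least $1/7-o(1)$.

Let $h:=\lfloor\ln m/(5\ln\ln m)\rfloor$.
The following hold with probability $1-o(1)$.
\begin{itemize}
\item[(a)] At time $m^{-1/2}$, each third of the rim has $\Omega(\sqrt m)$ sites present, and $\Omega(m)$ sites of the middle third arrive after time $1$.
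\item[(b)] For each $T$, the sites of the middle third that are present at time $4T$ include a \emph{run} of $h$ consecutive ones that arrived after time $2T$, from left to right.
\end{itemize}
Part (a) is a Chernoff bound.
For (b), condition on the set of these sites and form disjoint groups of $h$ consecutive ones.
There are $\Omega(\sqrt m/h)$ groups, except with probability $e^{-\Omega(\sqrt m)}$.
Each is independently a run with probability at least $3^{-h}/h!\geq m^{-1/5}$, so a union bound over $T$ suffices.

By (a), the hub of an active $T$ creates an array of $\Omega(\sqrt m)$ triangles, and these cover the middle third of the rim.
Each middle site that arrives after time $1$ is therefore searched through $\Omega(\log m)$ such arrays, at a cost of $\Omega(\log m)$ each.

Finally, for an active $T$, take the probe immediately to the right of its run.
Each site of the run becomes, on arrival, the left neighbor of this probe on the rim.
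So the search path of the probe visits the array of the hub of $T$, the $h$ arrays of the run, and the array of the hub of the next active value.
Joining these pieces at the arrays of the hubs gives a path through $\Omega(h\log m)$ arrays.
\end{proof}

With rim sites and hubs in place of short and long segments, the proof of Proposition~\ref{prop:size} gives $b(n/4-1)$ triangles with the same probability.
Lifting the sites to the paraboloid turns these Delaunay triangles into hull facets with the same lifetimes.
So the lower bounds on size and depth also hold for the radial-search DAG of 3D convex hulls.
We make no claim on its search or construction time, or on variants that search the arrays by other means than bisection.

\subsection*{Conclusion and Future Work}
Logarithmic depth of the TSD follows from three properties: a face is defined by constantly many segments, it has constantly many children, and its conflict set is a box.
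We made no attempt to optimize the constant in Theorem~\ref{thm:depth}, which is of order $10^{26}$, whereas depth and search depth are close in experiments~\cite{HKH12}.
It would be interesting to obtain a realistic constant, and to treat crossing segments, where the proof of Observation~\ref{obs:box} no longer applies.

\end{document}
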